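# An oscillation theorem for the first Painlevé equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Real solutions of Painlevé I have so far been classified by their initial data mainly when the data are large. We determine the structure of the whole phase diagram, for every initial time $t_0\le0$. The separatrix data form nested curves $\Gamma_1,\Gamma_2,\dots$, each meeting a vertical line at most twice. Solutions on $\Gamma_n$ have exactly $\lfloor n/2\rfloor$ poles on $(-\infty,t_0)$. We also count the non-real "nonlinear eigenvalues" exactly, and show that the index in the known asymptotic formulas is the true one. This proves, for all $n$, the picture observed numerically by Fornberg–Weideman and Bender–Komijani.

## 1. Introduction

Consider
$$y''=6y^2+t,\qquad y(t_0)=a,\quad y'(t_0)=b. \tag{1}$$
As $t\to-\infty$, a real solution is of one of three types [HS, K1]:

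- *oscillatory*: $y=-\sqrt{-t/6}+o(1)$;
- *separatrix*: $y=\sqrt{-t/6}+o(1)$;
- *singular*: $y$ has infinitely many poles on the negative axis.

The separatrices are the real members of a complex one-parameter family of tronquée solutions, defined by the vanishing of a Stokes multiplier $\sigma_0$ (§2). We call the members of this family *complex separatrices*. Put
$$T=\frac{\sqrt\pi\,\Gamma(1/3)}{\Gamma(5/6)},\qquad K=\frac{2\sqrt3}{5}T,\qquad L=\frac{2\pi}{T}.$$

### Previous results (for $t_0=0$)

- For $a=0$ there are exactly two separatrices without poles on the negative axis (Holmes–Spence [HS], Hastings–Troy [HT]).
- Fornberg and Weideman [FW] computed the phase diagram numerically. For $a=0$, Bender and Komijani [BK] observed separatrix slopes $0<b_1<b_2<\cdots$. They saw that slopes in $(b_{2m},b_{2m+1})$ give oscillatory solutions with $m$ poles.
- Long, Li, Liu and Zhao [LLLZ] proved that sequences of separatrix data exist for fixed $a$ and for fixed $b$. They obtained their asymptotics, the alternation of types and limiting connection formulas, by an analysis valid for large data.
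- Long and Li [LL] let both $a$ and $b$ be large, and found limiting equations for the separatrix curves.
- Long, Jiang and Li [LJL] obtained full asymptotic expansions of the separatrix data on the two axes.

The last three results are asymptotic. They do not show that all separatrices have been found, and they do not count poles. They also do not show that the eigenvalue labelled $n$ is the $n$-th one, as the remark after Theorem 1 of [LL] points out.

### New results

**Theorem 1.** *Fix $t_0\le0$. There are numbers $0>\alpha_1>\alpha_2>\cdots\to-\infty$ and continuous functions $b_n^\pm:[\alpha_n,\infty)\to\mathbb R$ with the following properties. The functions $b_n^\pm$ agree at $\alpha_n$, and on $(\alpha_n,\infty)$ they are real-analytic with $b_n^-<b_n^+$. The domains*
$$D_n=\{(a,b):a>\alpha_n,\ b_n^-(a)<b<b_n^+(a)\}$$
*satisfy $\overline{D_n}\subset D_{n+1}$ and exhaust $\mathbb R^2$. Put $\Gamma_n=\partial D_n$, $D_0=\emptyset$ and $R_n=D_n\setminus\overline{D_{n-1}}$.*

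**(a)** *A real solution of (1) is a separatrix if and only if $(a,b)\in\Gamma_n$ for some $n\ge1$. It then has exactly $\lfloor n/2\rfloor$ poles on $(-\infty,t_0)$.*

**(b)** *On $R_{2m+1}$, $m\ge0$, the solution is oscillatory and has exactly $m$ poles on $(-\infty,t_0)$. On $R_{2m}$, $m\geq1$, it is singular.*

**(c)** *For real $a$, exactly $2\,\#\{n:\alpha_n>a\}$ non-real slopes $b$ give a complex separatrix. In particular, all separatrix slopes are real if and only if $a\ge\alpha_1$.*

Taking $t_0=a=0$ proves the observations of Bender and Komijani, with $b_n=b_n^+(0)$. The next theorem settles their second eigenvalue problem.

**Theorem 2.** *Fix $t_0\le0$ and $b=0$. The real separatrix values of $a$ form a sequence $a_0>0>a_1>a_2>\cdots$, with $(a_0,0)\in\Gamma_1$ and $(a_n,0)\in\Gamma_n$ for $n\ge1$. We have $(a,0)\in R_n$ for $a_n<a<a_{n-1}$, and the solution is singular for every $a>a_0$. No non-real $a$ with $\operatorname{Re}a\le0$ gives a complex separatrix.*

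**Theorem 3.** *Let $t_0=0$ and fix $a\in\mathbb R$. With the exact labelling above, as $n\to\infty$,*
$$K\left|\tfrac12b_n^\pm(a)\right|^{5/3}=\left(n-\tfrac12\pm\tfrac13\right)\pi+o(1),\qquad K|a_n|^{5/2}=\left(n-\tfrac12\right)\pi+o(1).$$

These two formulas were known up to an undetermined integer shift of $n$ [LLLZ, LJL]. The new content of Theorem 3 is that the shift is zero.

**Method.** We parametrize the complex separatrices as $y_h$, $h\in\mathbb C$, and count the roots of $y_h(t_0)=a$ in large discs. The Prüfer angle of $\operatorname{Im}y_h$ gives each non-real root an integer label. We show that the root labelled $n$ cannot become real while $a<\alpha_n$. This accounts for all the roots. Following eigenvalues by a nodal label is a familiar idea for linear oscillators; see for example [GM].

## 2. Known facts

Let $H=\frac12y'^2-2y^3-ty$, so that $H'=-y$. Near a pole $p$, with $s=t-p$,
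$$y=s^{-2}-\frac p{10}s^2-\frac16s^3-\frac E{14}s^4+\cdots,\qquad H=\frac1s+E+O(s^3). \tag{2}$$
Every $(p,E)\in\mathbb C^2$ occurs, and $y-s^{-2}$ is holomorphic in $(s,p,E)$ near $s=0$. Consider the linear equations
$$\Phi_\lambda=\begin{pmatrix}-y'&2\lambda^2+2y\lambda+2y^2+t\\ 2(\lambda-y)&y'\end{pmatrix}\Phi, \tag{3}$$
$$\psi_{\lambda\lambda}=Q\psi,\qquad Q=4\lambda^3+2p\lambda+2E. \tag{4}$$

For $k\in\mathbb Z/5$, each equation has a solution $\Phi_k$, unique up to a factor, that decays exponentially in $S_k=\{|\arg\lambda-2\pi k/5|<\pi/5\}$. Consecutive $\Phi_k$ are independent. Normalize them so that the Wronskian $W(\Phi_k,\Phi_{k+1})$ does not depend on $k$, and define $\sigma_k$ by $\Phi_{k-1}+\Phi_{k+1}=\sigma_k\Phi_k$. Then
$$\sigma_k=1-\sigma_{k+2}\sigma_{k+3}. \tag{5}$$
The Stokes multipliers of [LLLZ] are $s_k=i\sigma_k$. We use four published results.

**(F1)** [K2; M, §2]. The $\sigma_k$ of (3) are holomorphic in $(t,y,y')$ and constant along solutions of (1). They give a bijection between solutions of Painlevé I and solutions of (5). The solution $\overline{y(\bar t)}$ has multipliers $\overline{\sigma_{-k}}$.

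**(F2)** [M, §2]. The solution (2) has the same multipliers as (4).

**(F3)** [K1]; see also [K2, LX]. A real solution is oscillatory, a separatrix or singular according as $\sigma_0>0$, $\sigma_0=0$ or $\sigma_0<0$.

**(F4)** [Si, Sh2]. Let $f(\lambda;p,E)$ solve (4) with $f\sim\lambda^{-3/4}\exp(-\frac45\lambda^{5/2}-p\lambda^{1/2})$ for $|\arg\lambda|<3\pi/5$. Then $f(0)$ and $f'(0)$ are entire in $(p,E)$ and of order at most $5/6$ in $E$. As $E\to\infty$ in $|\arg E|\le\pi-\delta$, uniformly for bounded $p\in\mathbb C$,
$$f(0)\sim\sqrt2\,(2E)^{-1/4}e^{J},\qquad \frac{f'(0)}{f(0)}\sim-\sqrt{2E},\qquad J=\int_0^\infty\Big(\sqrt Q-2\lambda^{3/2}-\frac p2\lambda^{-1/2}\Big)d\lambda .$$

By (5), the complex separatrices are the solutions $y_h$, $h\in\mathbb C$, with
$$\sigma_0=0,\qquad \sigma_2=\sigma_3=1,\qquad \sigma_{\pm1}=\tfrac12(1\mp ih).$$
By (F1), $\overline{y_h(\bar t)}=y_{\bar h}(t)$. So $y_h$ is real exactly when $h$ is real.

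Near this line the surface (5) is smooth, with coordinates $(\sigma_0,\sigma_1)$. An injective holomorphic map between complex surfaces is locally biholomorphic. Hence $d\sigma_0\neq0$ at all separatrix data. Also, away from poles, $y_h(t)$ is holomorphic in $(t,h)$ and $h\mapsto(y_h(t),y_h'(t))$ is an injective immersion.

## 3. The poles of the separatrices

Write $\sigma_k(p,E)$ for the multipliers of (4), and put $C=\sigma_0$ and $\omega=e^{2\pi i/5}$.

**Lemma 1.** *We have $\sigma_k(p,E)=C(\omega^{3k}p,\omega^{2k}E)$, an entire function of order at most $5/6$ in $E$. Uniformly for bounded $p\in\mathbb C$,*
$$C(p,-2z^6)=-\exp\big(2Kz^5+Lpz+o(1)\big),\qquad z\to\infty,\quad|\arg z|\le\tfrac{7\pi}{60}. \tag{6}$$
*For $E=2w^6\to\infty$ with $|\arg w|\le\pi/60$, and $\Theta=Kw^5+\frac L2pw$,*
$$\sigma_2=-e^{2i\Theta+o(1)},\qquad \sigma_{\pm1}=-e^{\sqrt3(\Theta-Lpw)\mp i\Theta+o(1)}. \tag{7}$$

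*Proof.* The solutions $\psi_k=\omega^{-2k}f(\omega^{-k}\lambda;\omega^{3k}p,\omega^{2k}E)$ decay in $S_k$ and satisfy $W(\psi_k,\psi_{k+1})=-4i$. Thus $\sigma_k=W(\psi_{k-1},\psi_{k+1})/(-4i)$, which gives the first assertion.

For $E=2w^6$, substitute $\lambda=w^2x$ in $J$ and expand in $pw^{-4}$. Two beta integrals give
$$J=\tfrac{2K}{\sqrt3}w^5-\tfrac L{\sqrt3}pw+O(w^{-3}).$$
Now let $E=-2z^6$. For $\psi_{\pm1}$ we apply this formula with $ze^{\mp i\pi/30}$ in place of $w$ and $\omega^{\pm3}p$ in place of $p$. By (F4),
$$\psi_1(0)\psi_{-1}(0)\sim z^{-3}e^{2Kz^5+Lpz},\qquad \psi_{\pm1}'(0)/\psi_{\pm1}(0)\sim\pm2iz^3 .$$
This proves (6). Taking $z=we^{i\pi/10}$ and $z=we^{\mp i\pi/30}$, with $p$ rotated accordingly, gives (7). ∎

In particular, each $\sigma_k(p,\cdot)$ is an infinite Hadamard product of genus zero.

The reality and simplicity statements in the next lemma are due to Dorey–Dunning–Tateo [DDT], Shin [Sh1] and Trinh [Tr]. We include a version of their argument because we need its by-products.

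**Lemma 2.** *Let $p\le0$.*

1. *The zeros of $C(p,\cdot)$ are real and simple: $0<E_1(p)<E_2(p)<\cdots$. They are analytic in $p$, and $C<0$ for $E<E_1(p)$.*
2. *$\arg\sigma_2(p,E)$ has positive derivative for real $E$. The function $|\sigma_1(p,E)|$ is strictly increasing for $E\ge4(-p/6)^{3/2}$, a range that contains every $E_n(p)$.*
3. *Let $h_n(p)\in\mathbb R$ be the parameter of the separatrix with pole data $(p,E_n(p))$. Then $h_n(p)$ has sign $(-1)^n$, and $|h_1(p)|<|h_2(p)|<\cdots$.*

*Proof.* Put $c=\sqrt{-p/6}$, so that $Q'(\pm c)=0$ and $Q(\pm c)=2E\mp8c^3$. Suppose that a solution $\psi$ decays at both ends of the line $\lambda=\lambda_0+xe^{i\theta}$, where $\lambda_0=\pm c$. Multiplying (4) by $\bar\psi$ and integrating gives
$$e^{-2i\theta}\|\psi_x\|^2+12\lambda_0e^{2i\theta}\|x\psi\|^2+4e^{3i\theta}\!\int x^3|\psi|^2dx+Q(\lambda_0)\|\psi\|^2=0 .$$
If $\sigma_k=0$, some solution decays in both $S_{k-1}$ and $S_{k+1}$. This gives three conclusions.

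| zero of | $(\lambda_0,\theta)$ | part of the identity | conclusion |
|---|---|---|---|
| $\sigma_0$ | $(c,\pi/2)$ | real | $\operatorname{Re}E>4c^3$ |
| $\sigma_1$ | $(c,-\pi/6)$ | real | $\operatorname{Re}E<4c^3$ |
| $\sigma_2$ | $(-c,\pi/3)$ | imaginary | $\operatorname{Im}E>0$ |

The Hadamard products now give (2). They also show that $|\sigma_2(p,E)|\ne|\sigma_2(p,\bar E)|$ for non-real $E$. At a zero of $C$ we have $\sigma_2(p,E)=1=\sigma_3(p,E)=\overline{\sigma_2(p,\bar E)}$, so $E$ is real.

Differentiating $\sigma_2=1-\sigma_4C$ at such a zero gives
$$0<\operatorname{Im}\partial_E\sigma_2=-\tfrac12h\,\partial_EC .$$
So the zeros are simple. They are analytic in $p$ by Hurwitz's theorem and the implicit function theorem. By (6), $C<0$ to the left of $E_1$. Hence $\partial_EC(p,E_n)$ has sign $(-1)^{n-1}$, and $h_n$ has sign $(-1)^n$. Finally, $4|\sigma_1|^2=1+h_n^2$ at $E_n$, so part (2) orders the $|h_n|$. ∎

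**Lemma 3.** *The solution $y_h$, $h\in\mathbb C$, has a pole at $p\le0$ if and only if $h=h_n(p)$ for some $n$. Moreover $\frac d{dp}|h_n(p)|<0$ on $(-\infty,0]$, and $|h_n(p)|\to\infty$ as $p\to-\infty$.*

*Proof.* The first assertion follows from (F1), (F2) and Lemma 2.

The function $h_n$ is holomorphic near each $p\le0$. It is injective in a small complex neighbourhood, since otherwise a solution (2) would have a second pole inside its disc of convergence. Hence $h_n'\ne0$. It remains to prove the limit. For this it suffices to show that the real poles of $y_h$ are bounded below, locally uniformly in $h\in\mathbb R$.

Fix a real $h_*$, and choose $t_1$ with $2\le y_{h_*}<\infty$ on $(-\infty,t_1]$. For $|\epsilon|\le1$ consider
$$v''=12y_{h_*}v+6v^2,\qquad v(t_1)=\epsilon,\qquad |v|\le1\ \text{ on }(-\infty,t_1].$$
A solution exists, because $1$ is a supersolution and $-1$ is a subsolution. The difference $d$ of two such solutions is bounded and satisfies $d''=qd$ with $q\ge12$. So $|d|\le|d(t_1)|$. Thus $v$ is unique, and its Cauchy data at $t_1$ are continuous in $\epsilon$.

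By (F3), $y_{h_*}+v$ is a separatrix. Its parameter is a continuous injective function of $\epsilon$, so it covers a neighbourhood of $h_*$. None of these solutions has a pole on $(-\infty,t_1]$. ∎

From now on fix $t_0\le0$ and write
$$h_n=h_n(t_0),\qquad A(h)=y_h(t_0),\qquad B(h)=y_h'(t_0).$$
For $h$ near $h_n$, the solution $y_h$ is given by (2), where $p=p(h)$ is the local inverse of $h_n(\cdot)$ and $E=E_n(p)$. So $A$ and $B$ are meromorphic in $\mathbb C$. Their only poles are
$$\cdots<h_3<h_1<0<h_2<h_4<\cdots,$$
and $A\sim h_n'(t_0)^2(h-h_n)^{-2}$ at $h_n$.

Let $I_1=(h_1,h_2)$, oriented from $h_1$ to $h_2$. For $n\ge2$, let $I_n$ be the open interval from $h_{n-1}$ to $h_{n+1}$, oriented in that direction. Define
$$\Gamma_n=(A,B)(I_n),\qquad \alpha_n=\min_{I_n}A .$$
The $\Gamma_n$ are disjoint simple regular curves, with $a\to+\infty$ at both ends. Their union is the set of real separatrix data.

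By Lemmas 2 and 3:

> **(P)** For $h\in I_n$, the poles of $y_h$ on $(-\infty,t_0)$ are the points $p_j$ defined by $h_j(p_j)=h$, where $j=n-1,n-3,\dots$ and $j\ge1$. There are $\lfloor n/2\rfloor$ of them. For $n\ge2$ the largest is $p_{n-1}$.

## 4. Large values of $h$

**Lemma 4.** *Let $r_n=e^{\sqrt3\pi/2}|h_n|$. As $n\to\infty$:*

1. *$|h_{n+1}/h_n|\to e^{\sqrt3\pi}$, so eventually $|h_n|<r_n<|h_{n+1}|$;*
2. *on the circle $|h|=r_n$, $\operatorname{Re}A\to+\infty$ uniformly and $|A|+|B|=O(n)$;*
3. *$A(-h_n)\to-\infty$. Note that $-h_n\in I_n$.*

*Proof.* **Step 1: the zeros $E_n(p)$.** Let $p\in\mathbb C$ with $|p|\le|t_0|+1$, and let $n$ be large. By (7) and Rouché's theorem, the equation $\sigma_2=1$ has exactly one root $E=2w^6$ with $|\Theta-(n-\frac12)\pi|<1$. This root is holomorphic in $p$. It is a zero of $C$, because $\sigma_2=1-\sigma_4C$ and $\sigma_4\ne0$ there. It satisfies
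$$Kw^5+\tfrac L2pw=(n-\tfrac12)\pi+o(1). \tag{8}$$

We claim that this root is $E_n(p)$ for real $p\le0$. (This is the exact index for the linear oscillator; see also [R].) By continuity it suffices to treat $p=0$.

The function $\log(-C(0,E))$ is holomorphic off $[E_1,\infty)$ and real on the negative axis. So it equals $2Kz^5+o(1)$ in the sector of (6). Hence
$$\chi(E)=\operatorname{Im}\log(-C(0,\omega^4E)),\qquad E\geq0,$$
is a continuous argument of $-\sigma_2(0,E)$. It increases from $\chi(0)=0$, and $\chi(E)=2Kw^5+o(1)$.

At $p=E=0$ all the $\sigma_k$ equal the negative root of $\sigma=1-\sigma^2$. So $|\sigma_1(0,E)|>1$ for $E\ge0$, by Lemma 2. Suppose that $\sigma_2>0$ and $C\ne0$ at some $E\ge0$. Then $\sigma_4=(1-\sigma_2)/C$ is real, so $\sigma_1=\sigma_4=1-\sigma_1\sigma_2$. This gives $0<\sigma_1<1$, which is impossible. Thus $\sigma_2>0$ exactly at the zeros of $C$. So $\chi(E_n)=(2n-1)\pi$, which proves the claim.

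**Step 2: the elliptic limit.** Put $\nu=\nu_n=((n-\frac12)\pi/K)^{1/5}$, so that $w=\nu+O(\nu^{-3})$. Since $h=i(2\sigma_1-1)$, formulas (7) and (8) give, uniformly in the $p$-disc,
$$h_n(p)=2(-1)^n\exp\Big(\sqrt3\big[(n-\tfrac12)\pi-L\nu p\big]+o(1)\Big). \tag{9}$$
This proves part (1).

For $h=h_n(p)$ put $Y(x)=\nu^{-2}y_h(p+x/\nu)$. It solves $Y''=6Y^2+\nu^{-4}p+\nu^{-5}x$ and has a pole at $0$. Its coefficient of $x^4$ tends to $-1/7$. The Laurent series depends holomorphically on these three parameters. Together with continuous dependence along paths, this gives
$$Y(x)-x^{-2}\longrightarrow\wp(x)-x^{-2},\qquad\text{where }\ \wp'^2=4\wp^3+4. \tag{10}$$
The convergence is uniform in $p$ and locally uniform off the nonzero lattice points of $\wp$.

Take $p=t_0-\zeta/\nu$. By (9), $h_n(p)=h_ne^{\sqrt3L(\zeta+o(1))}$, locally uniformly in $\zeta\in\mathbb C$. Inverting the map $\zeta\mapsto\zeta+o(1)$ gives, locally uniformly off the lattice,
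$$\nu^{-2}A(h_ne^{\sqrt3L\zeta})\to\wp(\zeta),\qquad \nu^{-3}B(h_ne^{\sqrt3L\zeta})\to\wp'(\zeta). \tag{11}$$

**Step 3: values of $\wp$.** The lattice is hexagonal, generated by $\Omega=Te^{i\pi/6}/\sqrt3$ and $\bar\Omega$. By the Schwarz–Christoffel formula, $\wp$ maps the triangle with vertices $0,\Omega/2,T/3$ conformally onto the sector $-\pi/3<\arg\wp<0$, with $\wp(T/3)=0$.

The segment from $T/4$ to $\Omega/2$ is an altitude of this triangle, so $\operatorname{Re}\wp>0$ on it. The symmetries $\wp(\bar\zeta)=\overline{\wp(\zeta)}$ and $\wp(\Omega-\zeta)=\wp(\zeta)$ extend this inequality to the whole line $\operatorname{Re}\zeta=T/4$. That line corresponds to $|h|=r_n$, so (11) gives part (2). Finally, $-h_n$ corresponds to the half-period $iT/(2\sqrt3)$, where $\wp=-1$. This gives part (3). ∎

## 5. Nesting and the angle function

**Lemma 5.** *Fix $N$ and let $M$ be large. For $n\le N$, the set $\Gamma_n\cap\{a\le M\}$ is a single arc. It meets the line $a=M$ transversally and only at its endpoints, and it starts at the lower one. For $2\le n\le N$, the bounded region it cuts off from $\{a<M\}$ contains $\Gamma_{n-1}\cap\{a<M\}$. In particular, $\alpha_1>\alpha_2>\cdots$.*

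*Proof.* For large $M$, the relevant roots of $A=M$ are simple, and there is one on each side of each pole $h_j$. Put $s=t_0-p(h)$.

By Lemma 3, the root with $|h|<|h_j|$ has $s<0$ and $B>0$; call its height $U_j$. The other root has $s>0$ and $B<0$; call its height $V_j$. By (2),
$$\tfrac12B^2=2M^3+t_0M+\operatorname{sgn}(s)\sqrt M+E_j(t_0)+o(1)\qquad(M\to\infty).$$
Since $E_j$ increases with $j$,
$$\cdots<V_2<V_1<U_1<U_2<\cdots .$$
The arc of $\Gamma_1$ runs from $U_1$ to $U_2$. For $n\ge2$, the arc of $\Gamma_n$ runs from $V_{n-1}$ to $U_{n+1}$. The arcs are disjoint, so the Jordan curve theorem completes the proof. ∎

Let
$$\mathcal D=\{(t,h):t\le0,\ \operatorname{Im}h\ge0\}\setminus\bigcup_n P_n,\qquad P_n=\{(t,h_n(t)):t\le0\}.$$
This set is star-shaped about any of its points with $\operatorname{Im}h>0$. By Lemma 3, $y_h(t)$ is finite on it. Define
$$u(t,h)=\frac{\operatorname{Im}y_h(t)}{\operatorname{Im}h}\quad(\operatorname{Im}h>0),\qquad u(t,h)=\partial_hy_h(t)\quad(h\in\mathbb R).$$

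The pair $(u,u_t)$ is continuous on $\mathcal D$ and never vanishes. For real $h$ this is the immersion property of §2. For non-real $h$, vanishing would make $y_h$ a real solution. So there is a continuous $\vartheta:\mathcal D\to\mathbb R$, unique up to a constant in $\pi\mathbb Z$, such that
$$(u,u_t)\ \text{is parallel to}\ (\sin\vartheta,\cos\vartheta).$$
We have $\vartheta\in\pi\mathbb Z$ exactly when $u=0$, and then $\vartheta_t=1$. So, as $t$ increases, $\vartheta$ crosses multiples of $\pi$ only upwards.

**Lemma 6.** *The angle $\vartheta$ can be normalized so that:*

1. *$(n-1)\pi<\vartheta<(n+1)\pi$ near $P_n$, for every $n\ge1$;*
2. *$\vartheta(t_0,h)>(k-1)\pi$ for all $h\in I_k$, $k\ge2$.*

*Proof.* Near a point of $P_n$ put $s=t-p(h)$ and $x=\operatorname{Re}s/|s|\in[-1,1]$. The ratio $\kappa=\operatorname{Im}s/\operatorname{Im}h$ extends continuously to real $h$ and is nonzero. The remainders in $y_h=s^{-2}+\cdots$ and $y_h'=-2s^{-3}+\cdots$ are holomorphic, and real for real arguments. Therefore, as $s\to0$,
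$$\big(|s|^3u,\ |s|^4u_t\big)=2\kappa\,(-x,\ 4x^2-1)+o(1).$$

The vector $(-x,4x^2-1)$ is never zero and never points in the direction $(0,1)$. As $x$ goes from $-1$ to $1$, it moves from $(1,3)$ through $(0,-1)$ to $(-1,3)$. Hence there is an integer $\ell_n$ with $|\vartheta-\ell_n\pi|<\pi$ near the point. For real $h$, moreover,
$$\vartheta<\ell_n\pi\ \text{ if }s<0,\qquad \vartheta>\ell_n\pi\ \text{ if }s>0. \tag{12}$$
The integer $\ell_n$ is locally constant along $P_n$, hence constant. Normalize $\vartheta$ so that $\ell_1=1$.

On $I_n$ we have $(u,u_t)(t_0,h)=(A'(h),B'(h))$. So, up to a constant in $\pi\mathbb Z$, $\vartheta(t_0,\cdot)$ is the angle of the tangent to $\Gamma_n$, measured clockwise from the upward vertical.

Close the arc of Lemma 5 by a segment of the line $a=M$. This gives a clockwise Jordan curve. By the theorem of turning tangents, if the tangent angle on the arc starts in $(-\pi,0)$, then it ends in $(0,\pi)$. Thus $\lfloor\vartheta/\pi\rfloor$ is larger by exactly $1$ near the end of $I_n$ than near its start.

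By (12), on $I_1$ this integer goes from $\ell_1-1$ to $\ell_2-1$. On $I_n$ with $n\ge2$ it goes from $\ell_{n-1}$ to $\ell_{n+1}-1$. Hence $\ell_2=\ell_1+1$ and $\ell_{n+1}=\ell_{n-1}+2$. So $\ell_n=n$, which is part (1).

Let $h\in I_k$ with $k\ge2$. By (P), the last pole of $y_h$ before $t_0$ lies on $P_{k-1}$. Just after that pole $\vartheta>(k-1)\pi$, by (12). The inequality persists up to $t_0$, because crossings are upward. ∎

## 6. Proof of Theorem 1

**Proposition 7.** *Let $a\in\mathbb R$. The roots of $A(h)=a$ in $\mathbb C$ consist of the following, for each $n\ge1$, and there are no others:*

- *two simple roots in $I_n$, if $a>\alpha_n$;*
- *one double root in $I_n$, if $a=\alpha_n$;*
- *one conjugate pair of simple non-real roots, if $a<\alpha_n$. The upper root has $\vartheta(t_0,h)=n\pi$.*

*Proof.* By Lemma 4, for all large $N$ we have $\operatorname{Re}A>a$ on $|h|=r_N$ and $A(-h_N)<a$. Also, the disc $\Delta=\{|h|<r_N\}$ contains exactly the double poles $h_1,\dots,h_N$. By the argument principle, $A-a$ has exactly $2N$ zeros in $\Delta$. We exhibit two of them for each $n\le N$.

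*Case $a\ge\alpha_n$.* The function $A-a$ is positive near both ends of $I_n\cap\Delta$ and non-positive somewhere inside. Indeed, for $n<N$ we have $I_n\subset\Delta$, and for $n=N$ we use the point $-h_N$. So there are at least two zeros in $I_n\cap\Delta$, counted with multiplicity. If $a>\alpha_n$, there are at least two distinct ones.

*Case $a<\alpha_n$.* Let $X$ be the set of $\xi\in(-\infty,a]$ for which there is an $h\in\Delta$ with
$$\operatorname{Im}h>0,\qquad A(h)=\xi,\qquad \vartheta(t_0,h)=n\pi .$$
Note that $\vartheta(t_0,h)\in\pi\mathbb Z$ whenever $\operatorname{Im}h>0$ and $A(h)$ is real.

The set $X$ is nonempty. Large negative values of $A$ are taken at conjugate non-real points near $h_n$, and Lemma 6(1) forces $\vartheta=n\pi$ at the upper one.

The set $X$ is open in $(-\infty,a]$, by the open mapping theorem and the continuity of $\vartheta$.

The set $X$ is also closed. Let $\xi_j\in X$ tend to $\xi$, and let $h$ be a limit point of the corresponding roots. Then $A(h)=\xi$, so $h$ is neither a pole nor on $\partial\Delta$. By continuity, $\vartheta(t_0,h)=n\pi$. Suppose that $h$ is real, say $h\in I_k$. Lemma 6(2) gives $k\le n$. Lemma 5 then gives
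$$\xi\ge\alpha_k\ge\alpha_n>a,$$
a contradiction. So $\xi\in X$.

Hence $a\in X$, and we obtain a conjugate pair of roots. Different values of $n$ give different pairs, because their angles differ.

We have found $2N$ zeros in $\Delta$. So there are no others, and no multiplicity is higher than stated. Letting $N\to\infty$ completes the proof. ∎

Distinct roots $h$ give distinct slopes $B(h)$, so Proposition 7 proves part (c).

It also shows that, along $I_n$, the function $A$ decreases to $\alpha_n$ and then increases, with no other critical point. So $\Gamma_n$ is the union of two graphs over $[\alpha_n,\infty)$, analytic for $a>\alpha_n$. Call the first $b_n^-$ and the second $b_n^+$.

Since $\Gamma_n$ is simple, Lemma 5 gives $b_n^-<b_n^+$ for $a>\alpha_n$, and $\overline{D_n}\subset D_{n+1}$. Lemma 4(3) gives $\alpha_n\to-\infty$. For fixed $a$, the $b_n^\pm(a)$ are zeros of the nonzero entire function $b\mapsto\sigma_0$, so they tend to $\pm\infty$. Thus the $D_n$ exhaust the plane. Part (a) is now statement (P).

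**Proof of (b).** We first show that the number of poles on $(-\infty,t_0)$ is locally constant on the set of real data with $\sigma_0\ge0$.

Suppose that such a solution has pole data $(p,E)$ with $p\le0$. Then $E$ is real. Lemma 2 gives $E\ge E_1(p)$, and then
$$|h_1(p)|\le2|\sigma_1(p,E_1(p))|\le2|\sigma_1(p,E)| .$$
The right side is a continuous function of the initial data. By Lemma 3, $p$ is therefore bounded below, locally uniformly in the data.

On a bounded interval whose endpoints are not poles, the number of poles is stable. Indeed, $\frac1{2\pi i}\oint H\,dt$ counts poles. So a small disc centred at a real pole contains exactly one pole of each nearby real solution, and that pole is real by symmetry. This proves local constancy.

Each $R_n$ is connected and $\sigma_0\ne0$ on it. The sign of $\sigma_0$ alternates with $n$, because $d\sigma_0\neq0$ on $\Gamma_n$. The boundary of $R_2$ contains $\Gamma_1$ and $\Gamma_2$, whose pole counts differ. So $\sigma_0<0$ on $R_2$. Hence $\sigma_0<0$ on every $R_{2m}$ and $\sigma_0>0$ on every $R_{2m+1}$. On $R_{2m+1}$ the pole count equals the count on $\Gamma_{2m+1}$, which is $m$. With (F3), this proves (b).

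**Proof that $\alpha_1<0$.** The solution with $a=b=0$ is negative just to the left of $t_0$. If $t_1<t_0$ were its next zero, then
$$0\le\tfrac12y'(t_1)^2=H(t_1)=\int_{t_1}^{t_0}y\,dt<0 .$$
So it stays negative, and is oscillatory without poles. Hence $(0,0)\in D_1$. This gives $\alpha_1<0$, and also
$$b_n^-(0)<0<b_n^+(0)\qquad(n\ge1). \tag{13}$$
Theorem 1 is proved. ∎

## 7. Proof of Theorem 2

**Lemma 8.** *Let $y$ be a complex separatrix, finite at $t\in\mathbb R$. If $\operatorname{Re}y'(t)=0$, then $6(\operatorname{Re}y(t))^2+t>0$.*

*Proof.* Write $y(t)=c+i\beta$. Since $\sigma_0=0$, a nonzero solution $(\phi_1,\phi_2)$ of (3) decays at both ends of the line $\lambda=c+ix$. Let $P$ and $R$ be the upper and lower off-diagonal entries of (3). Because $\operatorname{Re}y'=0$,
$$\partial_x(\phi_1\bar\phi_2)=iP|\phi_2|^2-i\bar R|\phi_1|^2 .$$
On this line $R$ is purely imaginary, and $\operatorname{Re}P=6c^2+t-2(x^2+\beta x+\beta^2)$. Integrating the imaginary part gives $\int\operatorname{Re}P\,|\phi_2|^2dx=0$. This forces $6c^2+t>0$. ∎

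**The half-plane $\operatorname{Re}a\le0$.** Since $t_0\le0$, Lemma 8 shows that $B^2\notin(-\infty,0]$ wherever $\operatorname{Re}A=0$.

Take $N$ large. For $\operatorname{Re}\xi<1$, Lemma 4 shows that $A(h)=\xi$ has $2N$ roots $\eta_1,\dots,\eta_{2N}$ in $\Delta=\{|h|<r_N\}$. The function
$$G(\xi)=\prod_{j=1}^{2N}B(\eta_j)^2$$
is holomorphic. Its order of vanishing at $\xi$ is twice the total order of the zeros of $B$ on $\Delta\cap A^{-1}(\xi)$.

As $\xi\to\infty$ the roots tend to poles, so each factor is asymptotic to $4\xi^3$, by (2). On the imaginary axis each factor avoids $(-\infty,0]$. So the sum of their principal arguments is a continuous argument of $G$ there. It goes from $N\pi$ at $-i\infty$ to $-N\pi$ at $+i\infty$. Along a large left semicircle, $\arg G$ increases by $6N\pi+o(1)$. The total change is $4N\pi$. Hence $B$ has exactly $N$ zeros in $\Delta\cap\{\operatorname{Re}A\le0\}$.

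By (13), for each $n\le N$ there is a zero of $B$ between the two zeros of $A$ in $I_n$. These account for all $N$ zeros. Let $N\to\infty$. Then each $\Gamma_n$ meets the half-axis $\{a\le0,\ b=0\}$ in exactly one point $(a_n,0)$, and there are no non-real values with $\operatorname{Re}a\le0$. Since the $D_n$ are nested and contain the origin, $0>a_1>a_2>\cdots$.

**Positive $a$ on $\Gamma_1$.** We have $b_1^-(0)<0$, and $b_1^-(a)>0$ for large $a$ by the proof of Lemma 5. So $b_1^-(a_0)=0$ for some $a_0>0$.

Let $(a,0)\in\Gamma_1$ with $a>0$. The solution has no pole on $(-\infty,t_0]$. By Lemma 8, $y''>0$ at each of its critical points. So $t_0$ is its only critical point on this half-line, and $y\ge a>0$ there.

Suppose that there were two such solutions, with difference $d=y_1-y_2$ and $d(t_0)>0$. From $d''=6(y_1+y_2)d$ and $d'(t_0)=0$ we get $d\ge d(t_0)$ on $(-\infty,t_0]$. This contradicts $d\to0$. So $(a_0,0)$ is the only such point. In particular, $b_1^+>0$ on $[0,\infty)$. Let $h_*\in I_1$ be the parameter of $(a_0,0)$.

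**Positive $a$ on $\Gamma_n$, $n\ge2$.** Put
$$\mathcal H=\tfrac12B^2-2A^3-t_0A,\qquad g(h)=\frac{\mathcal H(h)-\mathcal H(h_*)}{h-h_*}.$$
By (2), the poles of $g$ are the $h_j$, and they are simple. Their residues are $c_j=-h_j'(t_0)/(h_j-h_*)$, which are positive by Lemma 3. By Lemma 4, $g\to0$ uniformly on the circles $|h|=r_N$. Cauchy's formula therefore gives
$$g(h)=\lim_{N\to\infty}\sum_{j\le N}\frac{c_j}{h-h_j}.$$
So $g'<0$ on the real axis. That is,
$$(h-h_*)\mathcal H'(h)<\mathcal H(h)-\mathcal H(h_*)\qquad(h\in I_n,\ n\ge2). \tag{14}$$

Suppose that $(A,B)(h)=(a,0)$ with $a>0$, $h\in I_n$ and $n\ge2$. The point lies outside $\overline{D_1}$, so $a>a_0$. It lies on the graph of $b_n^-$, because $b_n^+(a)>b_1^+(a)>0$. On that branch $A$ decreases as $|h|$ grows, so $(h-h_*)A'(h)<0$.

By Lemma 8, $6a_0^2+t_0>0$. Hence the left side of (14) is
$$-(6a^2+t_0)(h-h_*)A'(h)>0,$$
while the right side is $-\int_{a_0}^a(6x^2+t_0)\,dx<0$. This is a contradiction.

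We have now found all intersections of the axis $b=0$ with the curves $\Gamma_n$. By nesting, $(a,0)\in R_n$ for $a_n<a<a_{n-1}$, and $(a,0)\in R_2$ for $a>a_0$. Theorem 1(b) completes the proof. ∎

## 8. Proof of Theorem 3

Let $t_0=0$ and $\nu=\nu_{n-1}$. Consider $h=h_{n-1}(p)$ with $p=-\zeta/\nu$, where $\zeta$ lies in a compact subinterval of $(0,T)$. By (9), $h\in I_n$ for large $n$. By (10),
$$A=\nu^2(\wp(\zeta)+o(1)),\qquad B=\nu^3(\wp'(\zeta)+o(1)).$$
The function $\wp$ changes sign at $T/3$ and $2T/3$, and $\wp'$ changes sign at $T/2$. By the intermediate value theorem and the uniqueness in Theorems 1 and 2, the points
$$(a,b_n^-(a)),\qquad(a_n,0),\qquad(a,b_n^+(a))$$
arise in this way, with $\zeta\to T/3$, $T/2$ and $2T/3$ respectively.

Let $Z$ be the Weierstrass zeta function of the lattice. From $H'=-y$, (2) and (10),
$$H(0)=2w^6+\nu Z(\zeta)+o(\nu),\qquad\text{where }2w^6=E_{n-1}(p).$$
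Combining this with (8), for the index $n-1$, gives
$$K\Big(\frac{b^2}4-a^3\Big)^{5/6}=\Big(n-\frac32\Big)\pi+\frac{\pi\zeta}T+\frac{5K}{12}Z(\zeta)+o(1). \tag{15}$$

The lattice has cell area $S=T^2/(2\sqrt3)$. By Legendre's relation and hexagonal symmetry, $Z(\zeta)-\pi\bar\zeta/S$ is doubly periodic. Under $\zeta\mapsto\rho\zeta$ with $\rho^6=1$, it is multiplied by $\rho^{-1}$. So it vanishes at $T/3$, $T/2$ and $2T/3$, each of which is fixed modulo the lattice by a nontrivial rotation.

At these three points, therefore, $\frac{5K}{12}Z(\zeta)=\pi\zeta/T$. The right side of (15) becomes $(n-\frac56)\pi$, $(n-\frac12)\pi$ and $(n-\frac16)\pi$ respectively, up to $o(1)$. For fixed $a$, the left side is $K|b/2|^{5/3}+o(1)$. For $b=0$, it is $K|a_n|^{5/2}$. ∎
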